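\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\leb}{\mathcal L}
\newcommand{\Ton}{\mathfrak T}
\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathbf H}
\newcommand{\VV}{\mathbf V}
\newcommand{\uu}{\mathbf u}
\newcommand{\pp}{\mathbf p}
\newcommand{\zz}{\mathbf z}
\newcommand{\nn}{\mathbf n}
\newcommand{\tmu}{\widetilde\mu}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ind}{\{1,\dots,m\}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

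\begin{document}

\title[Absolutely continuous Mather measures]{Absolutely continuous Mather measures\\ for Hamilton--Jacobi systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider weakly coupled systems of $m\ge2$ Tonelli Hamilton--Jacobi equations on a torus of arbitrary dimension. We prove that, for a $C^2$--generic choice of the Hamiltonians, all Mather measures of all cohomology classes are absolutely continuous with respect to the Lebesgue measure. This is the opposite of what Ma\~n\'e's conjecture predicts for a single equation. It follows that all Aubry sets have positive volume, and that Mather's $\beta$ function is differentiable at every vector with rationally independent components. In dimension at most two, it is enough to add a generic smooth potential. The proof rests on a finite difference substitute for H\"ormander's bracket condition, suited to the nonsmooth vector fields of the minimizing dynamics.
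\end{abstract}
\maketitle

\section*{Introduction}

This paper describes the Mather measures of a generic weakly coupled Hamilton--Jacobi system
\begin{equation}\label{HJ}\tag{HJ$_P$}
H_i(x,P+Du_i)+\big(B\uu(x)\big)_i=c(P)\qquad\hbox{in $\T^N$},\quad i\in\ind .
\end{equation}
Here $m\ge2$, the $H_i$ are Tonelli Hamiltonians, and $-B$ generates an irreducible Markov chain. The vector $P\in\R^N$ is a cohomology class, and $c(P)$ is the only constant for which viscosity solutions $\uu=(u_1,\dots,u_m)$ exist, see Section \ref{sec:sys}.

For a single equation, Mather measures and the Aubry set that carries them are the central objects of Aubry--Mather and weak KAM theory \cite{Mat91,Fa}. They are expected to be typically as small as possible. Ma\~n\'e's conjecture \cite{Man96} states that, once the class is fixed and a generic potential is added, the Mather measure lies on one periodic orbit or equilibrium. Among the results in this direction we mention \cite{FR} for the $C^1$ topology, and \cite{CFR,Co} for the $C^2$ topology on surfaces.

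A system has a different dynamical meaning. A particle is steered at minimal expected cost, while the Markov chain switches its Lagrangian. This point of view was introduced in \cite{MSTY}. Davini, Siconolfi and Zavidovique \cite{DSZ} derived from it a Lax--Oleinik formula, and showed that the minimizing random curves are concatenations of deterministic minimizers. They raised the problems of understanding the dynamics and the geometry of the Aubry set, defined in \cite{DZ14}, and of extending Mather's theory to systems. Mather measures for systems were subsequently constructed in \cite{DZ,Is,Te} and applied to selection and uniqueness problems. These works do not address their size.

It is natural to guess that switching spreads them. When the switching takes place among given smooth vector fields, stationary measures are absolutely continuous under H\"ormander's bracket condition \cite{BH,BLMZ}, and this condition is generic \cite{Lo}. Two obstacles prevent us from using these results. First, the relevant vector fields are
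\[
X_i(x)=-\partial_pH_i\big(x,P+Du_i(x)\big),
\]
where $u_i$ is merely semiconcave, whereas two fields in high dimension need brackets of high order. Second, the $X_i$ are unknowns. A perturbation of the Hamiltonians changes $\uu$ in a nonlocal way, and this response might cancel the effect that the perturbation was meant to produce.

\subsection*{Presentation of the main results}
Our main result, Theorem \ref{teo:main}, holds for every $N\ge1$, every $m\ge2$ and every irreducible coupling matrix.

\smallskip
\begin{quote}\em
For every $R>0$ there is a $C^2$--open and dense set of Tonelli systems for which all Mather measures with $|P|\le R$ are absolutely continuous. For a residual set of systems this holds for all $P\in\R^N$.
\end{quote}
\smallskip

\noindent The open set is even dense among smooth systems in the $C^{2,\alpha}$ norm, for every $\alpha<1$. When $N\le2$ we obtain the conclusion in the sense of Ma\~n\'e and in the smooth topology: it holds, for all $P$, after a $C^\infty$--generic potential is added to each Hamiltonian, see Theorem \ref{teo:low}. Some genericity is needed, because a system of equal Hamiltonians inherits the Mather measures of a single equation.

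We actually prove a stronger property, which we call hypoellipticity: the position of a minimizing random curve depends on the switching times with rank $N$. Two consequences are drawn in Section \ref{sec:app}. All Aubry sets of a generic system have positive Lebesgue measure, and its $\beta$ function is differentiable at every vector with rationally independent components. The latter property was discovered by Mather for twist maps \cite{Mat90}. It can fail for Riemannian tori of finite smoothness \cite{BIK}.

The strategy is as follows. In Section \ref{sec:mather} we show that a Mather measure is stationary for the flows of the $X_i$, and that, up to sets of uniformly small measure, these flows satisfy Lipschitz bounds. An entropy estimate allows us to have these bounds for all indices at the same points. In Section \ref{sec:rank} we attach a rank to a Mather measure. In Section \ref{sec:nondeg} we exclude, by transversality, that all the $X_i$ are parallel.

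The core of the proof is in Section \ref{sec:main}. We follow $X_i$ for a time $a$ and then $X_j$ for a time $b$, both of order $r$. If the rank is less than $N$, some component of $X_i$ at the endpoint must be an affine function of $b$, up to an error of order $r^2$. We then add to $H_i$ a wave in phase space, of wavelength $r$ and amplitude $Ar^3$. It produces in $X_i$ an oscillation of size $Ar^2$, which for large $A$ violates this constraint. The argument uses only a priori bounds on the perturbed solution and never compares it with the unperturbed one. This is how the second obstacle is avoided.

For $N\ge3$ our perturbations depend on the momentum and are not small in $C^3$. We do not know whether potentials, or $C^\infty$--small perturbations, suffice in that case.

Section \ref{sec:prel} fixes the notation and Section \ref{sec:sys} collects the facts we need about systems. Appendix \ref{app} contains the proof of the second order estimates.

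\numberwithin{equation}{section}

\section{Preliminaries}\label{sec:prel}

We denote by $\leb^n$ the Lebesgue measure and by $e_1,\dots,e_N$ the canonical basis of $\R^N$. Functions and curves on $\T^N=\R^N/\Z^N$ are identified with their lifts. We set
\[
\Delta_zf(x)=f(x+z)+f(x-z)-2f(x).
\]
The Clarke generalized gradient is denoted by $\partial^Cf$. If $f$ is semiconcave, $\partial^Cf(x)$ is the superdifferential, and it is a singleton exactly when $f$ is differentiable at $x$. If $f_n\to f$ uniformly with a common semiconcavity constant and $x_n\to x$, then limits of elements of $\partial^Cf_n(x_n)$ belong to $\partial^Cf(x)$, see \cite{CS}.

A map $F$ of $t\in\R^n$ is \emph{approximately differentiable} at $t$ if it is differentiable along a set of density one at $t$. For every $e\in\R^n$, such a set contains points of the form $t+\theta e+o(\theta)$ as $\theta\to0$. We use the following facts, see \cite{EG}. A map that is Lipschitz on a measurable set $D$ is approximately differentiable a.e.\ in $D$, with the same differential as any Lipschitz extension. Hence, by Fubini's theorem, its approximate differential with respect to some of the variables is a.e.\ the restriction of the full one. If $F$ takes values in $\R^N$ and its approximate differential is onto at the points of $Z\subset D$, the coarea formula gives
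\begin{equation}\label{coarea}
\leb^N(E)=0\quad\Longrightarrow\quad\leb^n\big(Z\cap F^{-1}(E)\big)=0 .
\end{equation}

\section{Weakly coupled systems}\label{sec:sys}

\subsection{Solutions and Mather measures}
We fix $m\ge2$ and an $m\times m$ matrix $B=(b_{ij})$ such that
\begin{itemize}
\item[(B)] $b_{ij}\le0$ for $j\ne i$, \ $\sum_jb_{ij}=0$ for every $i$, \ and $B$ is irreducible.
\end{itemize}
We set $\lambda_{ij}=-b_{ij}$ for $j\neq i$, $\lambda_{ii}=0$ and $\lambda_i=b_{ii}=\sum_j\lambda_{ij}>0$. The kernel of $B$ consists of the vectors with equal components. There is a unique probability vector $\pi$ with $\pi B=0$, and its entries are positive.

We denote by $\Ton$ the set of \emph{systems} $\HH=(H_1,\dots,H_m)$ such that
\begin{itemize}
\item[(H1)] $H_i\in C^2(\T^N\times\R^N)$ and $\partial^2_{pp}H_i$ is positive definite;
\item[(H2)] $H_i(x,p)/|p|\to+\infty$ as $|p|\to+\infty$, uniformly in $x$.
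\end{itemize}
It carries the topology of $C^2$ convergence on compact sets. It is a $G_\delta$ subset of a Fr\'echet space, hence a Baire space. Smooth systems are dense in $\Ton$, by convolution.

For every $P$ there is a unique constant $c=c(P)$ for which \eqref{HJ} has viscosity solutions, and these are Lipschitz \cite{DZ14}. Let $L_i$ be the Fenchel transform of $H_i$ and
\[
\ell_i(x,v)=L_i(x,-v)+\langle P,v\rangle .
\]
Let $\tmu=(\tmu_1,\dots,\tmu_m)$ be nonnegative measures on $\T^N\times\R^N$, with finite first moments and total mass one. We denote by $\mu_i$ the projection of $\tmu_i$ on $\T^N$, and we set
\[
\mu=\sum_i\mu_i,\qquad\nu_i=\sum_k\lambda_{ki}\,\mu_k .
\]
We say that $\tmu$ is \emph{closed} if
\begin{equation}\label{closed}
\int\big(\lambda_i\phi-\langle D\phi,v\rangle\big)\dd\tmu_i=\int\phi\dd\nu_i\qquad\hbox{for all $\phi\in C^1(\T^N)$ and all $i$.}
\end{equation}
Equivalently, $\sum_i\int\big(\langle D\phi_i,v\rangle-(B\phi)_i\big)\dd\tmu_i=0$ for all $\phi\in C^1(\T^N;\R^m)$. Constant test functions give $\mu_i(\T^N)=\pi_i$. By \cite[Section 3]{DZ}, where the opposite sign is used for $v$,
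\begin{equation}\label{min}
\min_{\tmu\ \mathrm{closed}}\ \sum_i\int\ell_i\dd\tmu_i=-c(P).
\end{equation}
The minimizers are the \emph{Mather measures} of class $P$. We call $\tmu$ \emph{absolutely continuous} if $\mu\ll\leb^N$.

The Lipschitz estimate of \cite[Section 2]{DZ14} depends only on $B$, on the bound $c(P)\le\max_{i,x}H_i(x,P)$, on the minima of the $H_i$ and on their sublevel sets. By convexity these data are locally uniform in $\Ton$. Thus, given $R>0$, every system has an open neighborhood $\U$ with the following properties:
\begin{itemize}
\item there is $M$ such that $|P+Du_i|\le M$ a.e., whenever $\HH\in\U$, $|P|\le R$ and $\uu$ solves \eqref{HJ};
\item the $H_i$ are bounded in $C^2$ and uniformly convex on $\{|p|\le M\}$, uniformly in $\U$;
\item the same holds for the $\ell_i$ on $\{|v|\le M'+1\}$, where $M'$ bounds $|\partial_pH_i|$ on $\{|p|\le M\}$.
\end{itemize}
A constant is called \emph{uniform} if it depends only on $N$, $B$, $R$, $\U$ and on the parameters explicitly mentioned. We write $C$ for uniform constants, and $C_K$ when they also depend on a parameter $K$. From now on $\uu$ is an arbitrary solution of \eqref{HJ}.

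\subsection{Calibrated curves}
We set $\Pi_i(x)=P+\partial^Cu_i(x)$. At differentiability points of $u_i$ we write
\[
p_i(x)=P+Du_i(x),\qquad X_i(x)=-\partial_pH_i\big(x,p_i(x)\big).
\]
As in \cite{SZ}, we regard $u_i$ as the solution of the discounted equation
\[
\lambda_iu_i+H_i(x,P+Du_i)=c+f_i,\qquad f_i:=\sum_j\lambda_{ij}u_j .
\]
By the representation formula for such equations, see \cite{DFIZ}, every curve $\gamma$ satisfies
\begin{equation}\label{dom}
u_i(\gamma(0))\le\e^{-\lambda_iT}u_i(\gamma(T))+\int_0^T\e^{-\lambda_is}\big(\ell_i(\gamma,\dot\gamma)+c+f_i(\gamma)\big)\dd s .
\end{equation}
Moreover, every $x$ is the initial point of a curve $\gamma:\R_+\to\T^N$ that gives equality for all $T>0$. We call such curves \emph{$i$--calibrated}, and we denote by $\Gamma_i(x)$ the set of those starting at $x$.

Differentiating the equality and using Fenchel's inequality, one finds $\dot\gamma\in-\partial_pH_i(\gamma,\Pi_i(\gamma))$ a.e. The Euler inclusion \cite[Theorem 18.1]{Cl}, applied as in \cite[Section 7]{DSZ}, then gives a Lipschitz arc $p$ with $p(t)\in\Pi_i(\gamma(t))$ for all $t$ and
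\begin{equation}\label{EL}
\dot\gamma=-\partial_pH_i(\gamma,p),\qquad
\dot p\in\partial_xH_i(\gamma,p)+\lambda_ip-\sum_j\lambda_{ij}\Pi_j(\gamma)\quad\hbox{a.e.}
\end{equation}

Semiconcavity of solutions was proved in \cite{DSZ}. We need the following more precise statement, whose proof is in Appendix \ref{app}.

\begin{lemma}\label{lem:second}
There is a uniform $C_0$ such that the functions $\frac{C_0}2|x|^2-u_j(x)$ are convex. For $0<h\le1$ set
\[
\Theta_j(x,h)=h^{-2}\sum_{l=1}^N\big(C_0h^2-\Delta_{he_l}u_j(x)\big)\ge0 .
\]
Then, for every $x$, every $i$--calibrated curve $\gamma$ and every $t>0$:
\begin{itemize}
\item[(i)] the union of the sets $\Pi_j(y)$ over $|y-x|\le h/(2\sqrt N)$ has diameter at most $Ch\,(1+\Theta_j(x,h))$;
\item[(ii)] $\Theta_i(\gamma(t),h)\le C\big(1+\min\{\Theta_i(\gamma(0),h),\,t^{-2}\}\big)$;
\item[(iii)] $\sum_j\lambda_{ij}\int_t^{t+1}\Theta_j(\gamma(s),h)\dd s\le C(1+t^{-2})$.
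\end{itemize}
\end{lemma}

We introduce the compact sets
\[
G^i_K=\{x\mid\Theta_i(x,h)\le K\ \hbox{for all $h\in(0,1]$}\},\qquad G_K=\bigcap_iG^i_K,
\]
and their unions $G^i$ and $G$ over $K\in\N$. By item (i), $u_i$ is differentiable on $G^i$ and
\begin{equation}\label{lip}
|p-p_i(x)|\le C_K|y-x|\qquad\hbox{for all $x\in G^i_K$, $y\in\R^N$, $p\in\Pi_i(y)$.}
\end{equation}
Note that only one of the two points has to lie in $G^i_K$.

By item (ii), an $i$--calibrated curve $\gamma$ starting in $G^i_K$ stays in $G^i_{C(1+K)}$. Hence any other $i$--calibrated curve $\gamma'$ satisfies $|\dot\gamma'-\dot\gamma|\le C_K|\gamma'-\gamma|$. By Gronwall's lemma, for $x\in G^i$ the set $\Gamma_i(x)$ consists of a single curve, denoted by $t\mapsto\Phi^i_t(x)$. The maps $\Phi^i_t$ form a semiflow on $G^i$. For $x\in G^i_K$ and $x'\in G^i$ we have
\begin{gather}
\e^{-C_Kt}|x'-x|\le|\Phi^i_t(x')-\Phi^i_t(x)|\le\e^{C_Kt}|x'-x|\qquad\hbox{for $t\ge0$},\label{bilip}\\
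|\Phi^i_t(x')-\Phi^i_t(x)-(x'-x)|\le C_K\,t\,|x'-x|\qquad\hbox{for $0\le t\le1$.}\label{near}
\end{gather}

\section{Dynamics of Mather measures}\label{sec:mather}

The next proposition says in particular that a Mather measure is stationary for the process that follows $\Phi^i$ while the Markov chain is in state $i$. Item (i) is an almost everywhere version of Mather's graph theorem. The proof of item (ii) combines the translation argument of Evans and Gomes \cite{EGo} with a relative entropy bound of the kind known for random diffeomorphisms, see \cite{Ba}.

\begin{prop}\label{prop:mather}
Let $\tmu$ be a Mather measure.
\begin{itemize}
\item[(i)] We have $\mu_i(\T^N\setminus G^i_K)\le CK^{-1/2}$, and $\tmu_i$ is the image of $\mu_i$ under $x\mapsto(x,X_i(x))$.
\item[(ii)] For every $\eps>0$ there is a uniform $\delta>0$ such that, if $\mu_j(E)<\delta$ for some $j$, then $\mu(E)<\eps$. In particular $\mu$, the $\mu_i$ and the $\nu_i$ have the same null sets.
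\item[(iii)] We have $(\Phi^i_t)_\#\mu_i\le\e^{\lambda_it}\mu_i$ for all $t\ge0$, and
\begin{equation}\label{inv}
\mu_i=\int_0^\infty\e^{-\lambda_it}\,(\Phi^i_t)_\#\nu_i\dd t .
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $g\in C^\infty_c(\T^N\times\R^N)$. For small $|s|$ the Lagrangian $\ell_i+sg$ is Tonelli. Set
\[
U^s(x)=\min_{\gamma(0)=x}\int_0^\infty\e^{-\lambda_it}\big(\ell_i+c+f_i+sg\big)(\gamma,\dot\gamma)\dd t ,
\]
so that $U^0=u_i$. The function $U^s$ is a Lipschitz subsolution of the corresponding convex discounted equation. Mollifying it, and using Fenchel's inequality and \eqref{closed}, we get
\begin{equation}\label{dual}
\int U^s\dd\nu_i\le\int\big(\ell_i+c+f_i+sg\big)\dd\tmu_i .
\end{equation}
For $s=0$ the sums over $i$ of the two sides agree, by \eqref{min} and the identity $\sum_i\int u_i\dd\nu_i=\sum_i\int f_i\dd\mu_i$. So \eqref{dual} is an equality for $s=0$ and every $i$. Therefore
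\[
\int g\dd\tmu_i\le\int\frac{U^s-u_i}s\dd\nu_i\qquad\hbox{for $s<0$.}
\]
If $\gamma^s$ is optimal for $U^s(x)$, the last integrand is at most $\int_0^\infty\e^{-\lambda_it}g(\gamma^s,\dot\gamma^s)\dd t$. By the Euler inclusion the $\dot\gamma^s$ are equi--bounded and equi--Lipschitz. The limit points of $\gamma^s$ as $s\to0$ lie in $\Gamma_i(x)$. Fatou's lemma gives
\begin{equation}\label{danskin}
\int g\dd\tmu_i\le\int\Big(\max_{\gamma\in\Gamma_i(x)}\int_0^\infty\e^{-\lambda_it}g(\gamma,\dot\gamma)\dd t\Big)\dd\nu_i(x).
\end{equation}
Let $K$ be large. By Lemma \ref{lem:second}(ii), for $t\ge CK^{-1/2}$ every $i$--calibrated curve has $(\gamma,\dot\gamma)$ in the compact graph of $X_i$ over $G^i_K$. We apply \eqref{danskin} to all $g$ that vanish on this graph and satisfy $0\le g\le1$. This shows that the complement of the graph has $\tmu_i$--measure at most $CK^{-1/2}$.

(ii) For $h>0$, let $\eta$ be the probability density on $\R^N$ proportional to $\exp\big(-\sqrt{1+|z/h|^2}\big)$. It is even and $|D\eta|\le\eta/h$. By the equation and uniform convexity, for a.e.\ $y$ and all $|v|\le M'$,
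\[
C^{-1}|v-X_i(y)|^2\le\ell_i(y,v)+c+\langle Du_i(y),v\rangle-(B\uu(y))_i .
\]
We put $y=x+z$, integrate against $\eta(z)\dd z\dd\tmu_i(x,v)$ and sum over $i$. The terms containing $\uu$ cancel, by closedness applied to $\eta*\uu$. By \eqref{min} we are left with
\begin{multline*}
\sum_i\iint\eta(z)\,|X_i(x+z)-X_i(x)|^2\dd z\dd\mu_i(x)\\
\le C\sum_i\iint\eta(z)\big(\ell_i(x+z,v)-\ell_i(x,v)\big)\dd z\dd\tmu_i\le Ch^2 .
\end{multline*}
Hence $I_i:=\iint\eta(z)|X_i(x+z)-X_i(x)|\dd z\dd\mu_i(x)\le Ch$.

The functions $\varrho_i=\eta*\mu_i$ are smooth and positive, and $|D\log\varrho_i|\le1/h$. Closedness with $\phi_i=\eta*\log\varrho_i$ reads
\[
\sum_{i,j}\lambda_{ij}\int\varrho_i\log\frac{\varrho_i}{\varrho_j}\dd y=\sum_i\int\big\langle\eta*(X_i\mu_i),D\log\varrho_i\big\rangle\dd y .
\]
On the right we replace $\eta*(X_i\mu_i)$ by $X_i\varrho_i$, making an error of at most $I_i/h$. What remains is
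\[
\int\langle X_i,D\varrho_i\rangle\dd y=\iint\big\langle X_i(x+z)-X_i(x),D\eta(z)\big\rangle\dd z\dd\mu_i(x)\le I_i/h .
\]
So the right hand side is at most $C$. Each integral on the left is at least $\pi_i\log(\pi_i/\pi_j)$, by Jensen's inequality. We infer that $\int\varrho_i\log(\varrho_i/\varrho_j)\dd y\le C$ whenever $\lambda_{ij}>0$.

Now $\psi\varrho_i\le\varrho_i\log(\varrho_i/\varrho_j)+\e^\psi\varrho_j$ for every real $\psi$. Letting $h\to0$ we get $\int\psi\dd\mu_i\le C+\int\e^\psi\dd\mu_j$ for continuous $\psi$, hence for bounded Borel $\psi$. In particular,
\[
b\,\mu_i(E)\le C+1+\e^b\mu_j(E)\qquad\hbox{for all $b>0$, if $\lambda_{ij}>0$.}
\]
The assertion follows because $B$ is irreducible.

(iii) By (i) and (ii), $\nu_i$--a.e.\ point lies in $G^i$. So \eqref{danskin}, applied to $g$ and $-g$, gives \eqref{inv}. The inequality follows from \eqref{inv} and the semiflow property.
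\end{proof}

We also need to control the coupling term of \eqref{EL} along short arcs. For $0<\tau\le1$ and $x\in G^j$ we set
\[
\Lambda_{j,\tau}(x)=\liminf_{n\to\infty}\frac1\tau\int_0^\tau\sum_k\lambda_{jk}\,\Theta_k\big(\Phi^j_s(x),1/n\big)\dd s .
\]

\begin{lemma}\label{lem:good}
For every $\eps>0$ there is a uniform $K$, independent of $\tau$, such that every Mather measure satisfies $\mu(\T^N\setminus G_K)<\eps$ and $\mu(\{\Lambda_{j,\tau}>K\})<\eps$.
\end{lemma}

\begin{proof}
The first bound follows from Proposition \ref{prop:mather}(i)--(ii). By Lemma \ref{lem:second}(iii) and Fatou's lemma,
\[
\int_t^{t+1}\Lambda_{j,\tau}(\Phi^j_s(x))\dd s\le C(1+t^{-2})\qquad\hbox{for all $t>0$ and $x\in G^j$.}
\]
Hence \eqref{inv} gives $\mu_j(\{\Lambda_{j,\tau}>K\})\le C(t+t^{-2}K^{-1})$ for $t\le1$. We take $t=K^{-1/3}$ and apply Proposition \ref{prop:mather}(ii).
\end{proof}

\begin{lemma}\label{lem:stab}
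Let $\HH^n\to\HH$ and $P_n\to P$. Let $\uu^n$ and $\tmu^n$ be corresponding solutions and Mather measures, with $u^n_1(0)=0$. Along a subsequence, they converge to a solution $\uu$ and to a Mather measure $\tmu$ for $(\HH,P)$. If $u_i$ is differentiable at $x$, then $X^n_i(x_n)\to X_i(x)$ for all differentiability points $x_n$ of $u^n_i$ that converge to $x$.
\end{lemma}

\begin{proof}
The $\uu^n$ are equi--bounded and equi--Lipschitz \cite{DZ14}, and the $\tmu^n$ are supported in a common compact set. So we can pass to the limit in \eqref{HJ}, \eqref{closed} and \eqref{min}. The last assertion follows from uniform semiconcavity.
\end{proof}

\section{The rank of a Mather measure}\label{sec:rank}

Let $\tmu$ be a Mather measure. A \emph{word} is a finite nonempty sequence $w=(i_1,\dots,i_n)$ of indices. For $t\in\R_+^n$ we set
\[
F_w(x,t)=\Phi^{i_n}_{t_n}\circ\dots\circ\Phi^{i_1}_{t_1}(x).
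\]
By Proposition \ref{prop:mather}, for each fixed $t$ this map is defined $\mu$--a.e., and preimages of $\mu$--null sets are $\mu$--null. Statements about a.e.\ $(x,t)$ refer to $\mu\otimes\leb^n$.

Consider the pairs $(x,t)$ with $|t|\le K$ such that $x$ and its $n$ successive images lie in $G_K$. They form a compact set, on which $F_w$ and $X_j\circ F_w$ are Lipschitz by \eqref{lip} and \eqref{bilip}. As $K\to\infty$ these sets exhaust almost all pairs, and this remains true when some of the times are kept fixed. Therefore $F_w(x,\cdot)$ is approximately differentiable at $t$ for a.e.\ $(x,t)$. We denote by $T_w(x,t)\subset\R^N$ the range of its approximate differential.

\begin{definition}\label{def:rank}
The \emph{rank} of $\tmu$ is the largest $k$ such that, for some word $w$, the set
\[
Z_w=\{(x,t)\mid\dim T_w(x,t)=k\}
\]
has positive measure. We say that $\tmu$ is \emph{homogeneous} if, whenever $\mu(E)>0$, the set $Z_w\cap F_w^{-1}(E)$ has positive measure for some $w$. We say that $\tmu$ is \emph{hypoelliptic} if it is homogeneous and has rank $N$.
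\end{definition}

Items (ii) and (iii) below are a measurable version of the maximal rank argument of control theory \cite{Kr}.

\begin{prop}\label{prop:rank}
Let $\tmu$ be a Mather measure of rank $k$.
\begin{itemize}
\item[(i)] If $\tmu$ is hypoelliptic, it is absolutely continuous.
\item[(ii)] Let $w$, $w'$ be words. For a.e.\ $(x,t)\in Z_w$ and a.e.\ $s$, we have $(x,t,s)\in Z_{ww'}$, and $T_{ww'}(x,t,s)$ is the range of the approximate differential of $F_{ww'}(x,\cdot,s)$ at $t$.
\item[(iii)] For a.e.\ $(x,t)\in Z_w$ and all $j$, we have $X_j(F_w(x,t))\in T_w(x,t)$.
\item[(iv)] If $\tmu$ is not hypoelliptic, there is a homogeneous Mather measure of the same class whose rank is less than $N$.
\end{itemize}
\end{prop}

\begin{proof}
Item (i) follows from \eqref{coarea}.

(ii) By \eqref{bilip}, the approximate differentials of $F_w(x,\cdot)$ and $F_{ww'}(x,\cdot,s)$ at $t$ have the same kernel. So the second has rank $k$. It is a restriction of the approximate differential of $F_{ww'}(x,\cdot)$, whose rank is at most $k$.

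(iii) Let $y=F_w(x,t)$. Let $\sA$ and $\sA_s$ be the approximate differentials at $t$ of $F_w(x,\cdot)$ and $\Phi^j_s\circ F_w(x,\cdot)$. For a.e.\ $s$, the approximate differential of $F_{wj}(x,\cdot)$ at $(t,s)$ is the matrix $\big(\sA_s\mid X_j(\Phi^j_s(y))\big)$, and its rank is at most $k$. By \eqref{near}, this matrix tends to $\big(\sA\mid X_j(y)\big)$ as $s\to0$. The limit has rank at most $k$, while $\sA$ has rank $k$.

(iv) Let $\widehat\mu$ be a finite measure with the same null sets as the sum over $w$ of the images under $F_w$ of $(\mu\otimes\leb^n)|_{Z_w}$. Then $\widehat\mu\ll\mu$. Let $S$ be the set where its density is positive. By (ii), $\Phi^i_s(y)\in S$ for a.e.\ $(y,s)\in S\times\R_+$. Thus \eqref{inv} gives $\lambda_i\mu_i(S)\ge\nu_i(S)$. The sums over $i$ of the two sides are equal, so each of these inequalities is an equality. Hence $\Phi^i_s(y)\notin S$ for a.e.\ $(y,s)$ with $y\notin S$.

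It follows that \eqref{inv} holds for the restrictions of $\tmu$ over $S$ and over its complement. Integrating $\frac{\mathrm d}{\mathrm dt}\big(\e^{-\lambda_it}\phi(\Phi^i_t(x))\big)$, we see that both restrictions satisfy \eqref{closed}. By \eqref{min}, each of them is either zero or a multiple of a Mather measure. The one over $S$ is homogeneous of rank $k$, which proves the assertion if $k<N$. If $k=N$, the restriction over the complement of $S$ is nonzero and has rank less than $N$. We then repeat the construction with it.
\end{proof}

\section{Nondegenerate systems}\label{sec:nondeg}

For $\VV\in C^\infty(\T^N)^m$ we write $\HH+\VV$ for the system with Hamiltonians $H_i(x,p)+V_i(x)$. In this section we prove the following result, and we prepare the ground for the general case.

\begin{theorem}\label{teo:low}
Let $N\le2$ and let $\HH\in\Ton$ be smooth. For a residual set of $\VV\in C^\infty(\T^N)^m$, all Mather measures of $\HH+\VV$, of all classes, are hypoelliptic, hence absolutely continuous.
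\end{theorem}

Let $N$ be arbitrary again. We call $(\HH,P)$ \emph{nondegenerate} if, for every Mather measure, the vectors $X_1(x),\dots,X_m(x)$ span a space of dimension at least $\min\{N,2\}$ for all $x$ in a set of positive $\mu$--measure. By Proposition \ref{prop:mather}, this does not depend on the choice of $\uu$.

\begin{prop}\label{prop:transv}
Let $\HH\in\Ton$ be smooth. There is a finite dimensional space $\mathcal P\subset C^\infty(\T^N)^m$ such that, for a.e.\ $\VV\in\mathcal P$, the pair $(\HH+\VV,P)$ is nondegenerate for every $P$.
\end{prop}

\begin{proof}
Let $n=N+mN+1$. We take for $\mathcal P$ a space of trigonometric polynomials that realizes every $n$--jet at every point. For $\zz=(x,\pp)\in\T^N\times(\R^N)^m$ we set
\[
q_j=-\partial_pH_j(x,p_j),\qquad Q_j=\partial_xH_j(x,p_j)+DV_j(x)+\sum_kb_{jk}\,p_k .
\]
We denote by $p^0_j(x)$ the minimum point of $H_j(x,\cdot)$. None of these functions depends on $P$.

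Assume that $(\HH+\VV,P)$ is degenerate, and let $\tmu$ be a Mather measure that violates the definition. For $x\in G$ put $\zz(x)=(x,p_1(x),\dots,p_m(x))$. By \eqref{EL} and \eqref{lip},
\begin{equation}\label{firstorder}
p_j(\Phi^j_s(x))=p_j(x)+s\,Q_j(\zz(x))+o(s)\qquad\hbox{as $s\to0^+$.}
\end{equation}
If $X_j(x)=0$, then $p_j(x)=p_j^0(x)$ and $\Phi^j_s(x)=x+o(s)$. In this case \eqref{lip} and \eqref{firstorder} give $Q_j(\zz(x))=0$.

\smallskip
\emph{Case 1: all the $X_j$ vanish at some $x\in G$.} Then $Q_j(x,\pp^0(x))=0$ for all $j$. These are $mN>N$ equations for $x$, and their left hand sides define a submersion in $\VV$. So the pairs $(x,\VV)$ that solve them form a manifold of dimension less than $\dim\mathcal P$. Its projection on $\mathcal P$ is null.

\smallskip
\emph{Case 2: there is no such point.} Then $N\ge2$ and, after relabeling, $X_1\ne0$ on a set of positive measure. By \eqref{inv} we find a $1$--calibrated curve $\gamma$, a number $K$, a set of indices $I\ni1$, a basis vector $e$ and a set of times $E$ of positive measure, with the following properties for $t\in E$:
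\begin{itemize}
\item $\gamma(t)\in G_K$, and $e$ is not parallel to $\dot\gamma(t)$;
\item the vectors $X_j(\gamma(t))$ with $j\in I$ are nonzero and parallel, and the others vanish.
\end{itemize}
Let $\mathcal D$ be the open set of those $\zz$ where $e$ is not parallel to $q_1$ and $\langle q_1,q_j\rangle\ne0$ for all $j\in I$. On $\mathcal D$ we set $\theta_j=|q_1|^2/\langle q_1,q_j\rangle$, and we define a smooth vector field $\mathcal X$ by
\[
\dot x=q_1,\qquad\dot p_j=\theta_jQ_j\quad(j\in I),\qquad\dot p_j=Dp^0_j(x)\,q_1\quad(j\notin I).
\]
The map $\zz\circ\gamma$ is Lipschitz on $E$, and its approximate derivative is $\mathcal X(\zz\circ\gamma)$ a.e.\ in $E$. For $j\notin I$ this is clear. For $j\in I$ it follows from \eqref{lip} and \eqref{firstorder}, because $\gamma(t+s)=\Phi^j_{\theta_js}(\gamma(t))+o(s)$ when $\theta_js>0$. Consequently, if a smooth function $\Psi$ vanishes at $\zz(\gamma(t))$ for a.e.\ $t\in E$, so does $\mathcal X\Psi$.

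Put $e^\perp=|q_1|^2e-\langle e,q_1\rangle q_1\neq0$, and define
\[
\Psi_1=\begin{cases}\langle e,Q_2\rangle&\hbox{if $2\notin I$,}\\ \mathcal X\langle e^\perp,q_2\rangle&\hbox{if $2\in I$,}\end{cases}
\qquad\Psi_{k+1}=\mathcal X\Psi_k .
\]
All these functions vanish at $\zz(\gamma(t))$ for a.e.\ $t\in E$. The field $\mathcal X$ involves $V_2$ only through $DV_2$. By induction, $\Psi_k$ is a smooth function of $\zz$ and of the $k$--jet of $\VV$ at $x$, of the form
\[
\Psi_k=D^kV_2(x)[a,q_1,\dots,q_1]+\Psi_k' .
\]
Here $\Psi'_k$ contains no derivative of $V_2$ of order $k$ or higher. The vector $a$ equals $e$ or $-\theta_2\,\partial^2_{pp}H_2\,e^\perp$, so it is nonzero and independent of $\VV$. This triangular structure shows that $(\Psi_1,\dots,\Psi_n):\mathcal D\times\mathcal P\to\R^n$ is a submersion. Since $n>\dim\mathcal D$, its zero set projects on a null subset of $\mathcal P$.

There are finitely many choices of the labeling, of $I$ and of $e$. So the exceptional $\VV$ form a null set.
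\end{proof}

Let $\Xi$ be the finite set of the vectors $e_k$ and $e_k+e_l$ with $k\ne l$. Given two nonzero vectors, some $\xi\in\Xi$ is orthogonal to neither. Indeed, if the first has a nonzero $k$--th coordinate and the second a nonzero $l$--th coordinate, then one of $e_k$, $e_l$, $e_k+e_l$ works. For $\kappa>0$ we set
\[
E(i,j,\xi)=\big\{x\in G\ \big|\ |\langle\xi,X_i(x)\rangle|\ge\kappa,\ |\langle\xi,X_j(x)\rangle|\ge\kappa\big\}.
\]

\begin{lemma}\label{lem:open}
Assume that $(\HH,P)$ is nondegenerate for all $|P|\le R$. Then the same is true for all systems in a neighborhood $\U$ of $\HH$. If $N\ge2$, we can choose $\U$ and $\kappa>0$ in such a way that, for every system in $\U$, every $|P|\le R$, every solution and every Mather measure,
\[
\mu\big(E(i,j,\xi)\big)\ge\kappa\qquad\hbox{for some $i\ne j$ and $\xi\in\Xi$.}
\]
\end{lemma}

\begin{proof}
Let $N\ge2$. If the statement fails, there are counterexamples with $\HH^n\to\HH$ and $\kappa_n\to0$. We pass to the limit by Lemma \ref{lem:stab}. The support of the limit $\mu$ contains a point $x\in G$ at which two vectors $X_i(x)$ and $X_j(x)$ are independent. Choose $\xi\in\Xi$ orthogonal to neither. On a small open ball around $x$, and for all large $n$, the fields $X_i^n$ and $X_j^n$ are close to these two vectors. The $\mu^n$--measure of the ball is bounded away from zero. This is a contradiction. The case $N=1$ is the same, with one vector.
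\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:low}]
For $R\in\N$, consider the potentials $\VV$ such that $(\HH+\VV,P)$ is nondegenerate for all $|P|\le R$. They form an open set by Lemma \ref{lem:open}, and a dense one by Proposition \ref{prop:transv}. For a nondegenerate pair, Proposition \ref{prop:rank}(iii) shows that every homogeneous Mather measure has rank at least $\min\{N,2\}=N$. We conclude by Proposition \ref{prop:rank}(iv) and (i).
\end{proof}

\section{Generic absolute continuity}\label{sec:main}

This section is devoted to the main result.

\begin{theorem}\label{teo:main}
Let $N\ge1$ and $m\ge2$, and let $B$ satisfy {\rm(B)}. For every $R>0$ there is an open and dense set $\mathcal O_R\subset\Ton$ such that, if $\HH\in\mathcal O_R$ and $|P|\le R$, every Mather measure of class $P$ is hypoelliptic, hence absolutely continuous. For every $\alpha<1$, each smooth system is a limit in the $C^{2,\alpha}$ norm of smooth systems in $\mathcal O_R$.

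In particular, for $\HH$ in the residual set $\bigcap_{R\in\N}\mathcal O_R$, all Mather measures of all classes are absolutely continuous.
\end{theorem}

\subsection{The effect of one wave}
We fix $R$, $\U$ and $M$ as in Section \ref{sec:sys}. We also fix numbers $\kappa,\eps>0$, indices $i\ne j$, a vector $\xi\in\Xi$ and $l\in\{1,\dots,N\}$. In this subsection uniform constants may depend on $\kappa$ and $\eps$.

Let $\mathcal Q(i,j,\xi,l)$ be the set of $\HH\in\U$ with the following property. For every $|P|\le R$, every solution and every Mather measure, there is a Borel set $Y$ with $\mu(Y)\ge1-\eps$ such that, for every word $w$ and a.e.\ $(x,t)\in Z_w$,
\begin{equation}\label{Q}
F_w(x,t)\in Y\cap E(i,j,\xi)\quad\Longrightarrow\quad\operatorname{dist}\big(e_l,T_w(x,t)\big)\le\eps .
\end{equation}
Let $\chi\in C^\infty_c(\R^N)$ be equal to $1$ on $\{|p|\le M+1\}$. For $1/r\in2\pi\N$ we consider the wave
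\[
W(x,p)=A\,r^3\,\chi(p)\cos\frac{\langle\xi,x\rangle+\delta\langle e_l,p\rangle}r .
\]
For fixed $A$ and $\delta$, it tends to $0$ in $C^{2,\alpha}$ as $r\to0$, for every $\alpha<1$.

\begin{prop}\label{prop:wave}
Let $\HH^0\in\U$ be smooth. There are $A,\delta>0$ such that, for all small $r$, the system obtained from $\HH^0$ by adding $W$ to $H^0_i$ lies in the interior of $\mathcal Q(i,j,\xi,l)$.
\end{prop}

\begin{proof}
For small $r$ the perturbed system lies in $\U$. We show that $\mathcal Q(i,j,\xi,l)$ contains every $\HH\in\U$ of the form
\[
H_i=H_i^0+W+\mathcal R_i,\qquad H_k=H^0_k+\mathcal R_k\quad(k\ne i),
\]
where the $\mathcal R_k$ have $C^2$ norm less than $r$ on $\{|p|\le M\}$. We fix such a system, a class $|P|\le R$, a solution and a Mather measure.

The parameters are chosen in the following order. First come the uniform constants $K$ and $\delta,\sigma\in(0,1]$. Then comes $A\ge1$, and finally $r$, which is small and satisfies $Ar\le1$. The constants implied by $O(\cdot)$ depend only on uniform constants and on the $C^3$ norm of $\HH^0$ on $\{|p|\le M\}$. \emph{They do not depend on $A$ or $r$.}

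\smallskip
\emph{Step 1: the grid and the set $Y$.}
We use nine pairs of times $(a,b)$, with
\[
a\in\{a_0,a_1,a_2\},\quad b\in\{b_0,b_1,b_2\},\qquad a_k=a_0+k\sigma r,\quad b_k=b_0+k\sigma r,
\]
and $a_0,b_0\in(0,r)$. By Proposition \ref{prop:rank}(ii)--(iii) and Fubini's theorem, we can choose $a_0$ and $b_0$ so that the following holds for these nine pairs, for every $w$ and for a.e.\ $(x,t)\in Z_w$:
\begin{equation}\label{tangent}
\begin{gathered}
X_i\big(\Phi^j_b\circ\Phi^i_a\circ F_w(x,t)\big)\ \hbox{lies in the range of the approximate}\\
\hbox{differential of}\ \ \Phi^j_b\circ\Phi^i_a\circ F_w(x,\cdot)\ \ \hbox{at $t$.}
\end{gathered}
\end{equation}
Let $Y$ be the set of $y\in G_K$ such that, for all $a$ and $b$ in the grid,
\[
y_a:=\Phi^i_a(y)\in G_K,\qquad y^b:=\Phi^j_b(y)\in G_K,\qquad\Lambda_{j,3r}(y_a)\le K .
\]
By Lemma \ref{lem:good} and Proposition \ref{prop:mather}(ii)--(iii), there is a uniform $K$ for which $\mu(Y)\ge1-\eps$.

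It remains to prove \eqref{Q}. Let $(x,t)\in Z_w$ lie outside the null sets met so far, and assume that $y=F_w(x,t)\in Y\cap E(i,j,\xi)$. We set
\[
q_i=X_i(y),\qquad q_j=X_j(y),\qquad z_{ab}=\Phi^j_b(y_a),\qquad z'_{ab}=\Phi^i_a(y^b).
\]
We will compute $X_i(z_{ab})$ in two ways.

\smallskip
\emph{Step 2: the wave is visible in $X_i(z_{ab})$.}
Since $y\in G_K$, estimate \eqref{lip} shows that, within distance $O(r)$ of $y$, every element of $\Pi_k$ equals $p_k(y)+O(r)$, for all $k$. In that region, $i$--calibrated curves thus have velocity $q_i+O(r)$, and $j$--calibrated curves have velocity $q_j+O(r)$. Hence
\begin{equation}\label{position}
z_{ab}=y+aq_i+bq_j+O(r^2),\qquad z'_{ab}=z_{ab}+O(r^2).
\end{equation}
By \eqref{EL}, the momentum along $s\mapsto\Phi^i_s(y^b)$ has derivative $Q+O(r)$, where
\[
Q=\partial_xH_i(y,p_i(y))+\sum_kb_{ik}\,p_k(y),\qquad|Q|\le C .
\]
So $p_i(z'_{ab})=p_i(y^b)+aQ+O(r^2)$. The point $z'_{ab}$ lies in $G^i_{C(1+K)}$, because $y^b\in G_K$. From \eqref{lip} and \eqref{position} we deduce
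\begin{equation}\label{momentum}
p_i(z_{ab})=p_i(y^b)+aQ+O(r^2).
\end{equation}

We insert \eqref{position} and \eqref{momentum} in $X_i=-\partial_p(H^0_i+\mathcal R_i)-\partial_pW$. Within distance $O(r)$ of $(y,p_i(y))$, the map $\partial_p(H^0_i+\mathcal R_i)$ differs from an affine one by $O(r^2)$. It therefore contributes a function of $a$ plus a function of $b$, up to $O(r^2)$. The phase of $W$ equals $\varphi_a+\psi_b+O(r)$, where
\[
\varphi_a=\frac ar\big(\langle\xi,q_i\rangle+\delta\langle e_l,Q\rangle\big),\qquad
\psi_b=\frac1r\big(\langle\xi,y+bq_j\rangle+\delta\langle e_l,p_i(y^b)\rangle\big).
\]
Since $Ar\le1$, we obtain, for suitable vectors $g_1(a)$ and $g_2(b)$,
\begin{equation}\label{wave}
X_i(z_{ab})=g_1(a)+g_2(b)+A\delta r^2\sin(\varphi_a+\psi_b)\,e_l+O(r^2).
\end{equation}

We now fix $\delta$ and $\sigma$. By \eqref{lip}, $|p_i(y^b)-p_i(y^{b'})|\le C_K|b-b'|$ on the grid. Moreover $|\langle\xi,q_i\rangle|$ and $|\langle\xi,q_j\rangle|$ lie between $\kappa$ and a uniform constant. So there are uniform $\delta$ and $\sigma$ such that
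\begin{equation}\label{increments}
\frac{\sigma\kappa}2\le|\varphi_{a_1}-\varphi_{a_0}|\le1,\qquad\frac{\sigma\kappa}2\le|\psi_{b_1}-\psi_{b_0}|\le1 .
\end{equation}

\smallskip
\emph{Step 3: expansion of the flow $\Phi^j$.}
Fix $a$. We claim that there are a uniform $c_0>0$ and a sequence $h\to0$ such that, for $y'\in G^j$ with $|y'-y_a|\le c_0h$, and for $0\le b\le3r$,
\begin{equation}\label{jacobi}
\Phi^j_b(y')-\Phi^j_b(y_a)=y'-y_a+b\,\big(X_j(y')-X_j(y_a)\big)+O(r^2h).
\end{equation}
Let $(\gamma,p)$ and $(\gamma',p')$ be the $j$--calibrated curves starting at $y_a$ and $y'$, with their momenta. Put $\mathsf d=(\gamma'-\gamma,\,p'-p)$. By \eqref{bilip} and \eqref{lip}, for a suitable $c_0$ we have $|\gamma'-\gamma|\le h/(2\sqrt N)$ and $\mathsf d=O(h)$ on $[0,3r]$. Then \eqref{EL} and Lemma \ref{lem:second}(i) give
\[
|\dot{\mathsf d}(s)|\le C_K\,h\Big(1+\sum_k\lambda_{jk}\Theta_k(\gamma(s),h)\Big)\qquad\hbox{for a.e.\ $s\in[0,3r]$.}
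\]
Since $\Lambda_{j,3r}(y_a)\le K$, there is a sequence $h\to0$ along which $\mathsf d(s)=\mathsf d(0)+O(rh)$ on $[0,3r]$.

Next, $\dot\gamma'-\dot\gamma=-\mathsf M(s)\mathsf d(s)$, where $\mathsf M(s)$ is the average of the differential of $\partial_pH_j$ on the segment joining $(\gamma,p)(s)$ to $(\gamma',p')(s)$. The Hamiltonian $H_j=H^0_j+\mathcal R_j$ does not contain the wave. So $\mathsf M(s)=\mathsf M(0)+O(r)$ as soon as $h\le r$. Therefore
\[
\dot\gamma'-\dot\gamma=X_j(y')-X_j(y_a)+O(rh),
\]
and \eqref{jacobi} follows by integration.

\smallskip
\emph{Step 4: the normal components of $X_i(z_{ab})$ are affine in $b$.}
Write $F=F_w(x,\cdot)$. Let $\sA$, $\sA_a$, $\sB_a$ and $\sA_{ab}$ be the approximate differentials at $t$ of
\[
F,\qquad\Phi^i_a\circ F,\qquad X_j\circ\Phi^i_a\circ F,\qquad\Phi^j_b\circ\Phi^i_a\circ F .
\]
These finitely many maps are differentiable along a common set of density one. For every vector $e$ we have
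\begin{equation}\label{linear}
\begin{gathered}
|\sA_ae-\sA e|=O(r)\,|\sA e|,\qquad|\sB_ae|=O(1)\,|\sA_ae|,\\
|\sA_{ab}e-\sA_ae-b\,\sB_ae|=O(r^2)\,|\sA_ae| .
\end{gathered}
\end{equation}
The first two relations come from \eqref{near} and \eqref{lip}. For the third, if $\sA_ae\ne0$ we apply \eqref{jacobi} to $y'=\Phi^i_a\circ F(t+\theta e+o(\theta))$ with $\theta=c_0h/(2|\sA_ae|)$, and we let $h\to0$. If $\sA_ae=0$, all terms vanish by \eqref{lip} and \eqref{bilip}.

If $T_w(x,t)=\R^N$ there is nothing to prove. Otherwise let $\nn$ be any unit vector orthogonal to $T_w(x,t)$, which is the range of $\sA$. Let $\nn_a$ be its projection on the orthogonal complement of the range of $\sA_a$. By \eqref{linear}, $\nn_a=\nn+O(r)$.

By \eqref{tangent}, $X_i(z_{ab})=\sA_{ab}e_{ab}$ for some vector $e_{ab}$. Since $X_i(z_{ab})=q_i+O(r)$, relations \eqref{linear} give $\sA_ae_{ab}=q_i+O(r)$. Applied to $e_{ab}-e_{ab_0}$, they then give $\sB_ae_{ab}=\sB_ae_{ab_0}+O(r)$. Thus
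\[
\langle\nn_a,X_i(z_{ab})\rangle=b\,\langle\nn_a,\sB_ae_{ab_0}\rangle+O(r^2).
\]
We also have $\langle\nn-\nn_a,X_i(z_{ab})\rangle=\langle\nn-\nn_a,q_i\rangle+O(r^2)$. Adding the two relations we find, for suitable numbers $g_3(a)$ and $g_4(a)$,
\begin{equation}\label{affine}
\langle\nn,X_i(z_{ab})\rangle=g_3(a)+b\,g_4(a)+O(r^2).
\end{equation}

\smallskip
\emph{Step 5: comparison.}
In \eqref{wave} and \eqref{affine} we take the second difference in $b$, and then a first difference in $a$. This removes $g_1,\dots,g_4$. Let $\mathbf i$ be the imaginary unit, and put
\[
\zeta=\e^{\mathbf i\psi_{b_0}}-2\e^{\mathbf i\psi_{b_1}}+\e^{\mathbf i\psi_{b_2}},\qquad
\vartheta=\varphi_{a_1}-\varphi_{a_0}=\varphi_{a_2}-\varphi_{a_1}.
\]
After division by $r^2$ we get
\[
A\delta\,|\langle\nn,e_l\rangle|\,\big|\operatorname{Im}\big(\e^{\mathbf i\varphi_a}(\e^{\mathbf i\vartheta}-1)\zeta\big)\big|=O(1)\qquad\hbox{for $a\in\{a_0,a_1\}$.}
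\]
The real part of $-\e^{-\mathbf i\psi_{b_1}}\zeta$ is at least $1-\cos(\psi_{b_1}-\psi_{b_0})$. By \eqref{increments}, the two complex numbers $\e^{\mathbf i\varphi_a}(\e^{\mathbf i\vartheta}-1)\zeta$ have modulus bounded below in terms of $\sigma\kappa$. Their arguments differ by $\vartheta$. Again by \eqref{increments}, one of the two imaginary parts is bounded below in absolute value by a positive uniform constant.

We conclude that $|\langle\nn,e_l\rangle|=O(1/A)$. This is at most $\eps$ if $A$ is large enough, depending only on $\HH^0$ and on uniform constants. Since $\nn$ was an arbitrary unit normal to $T_w(x,t)$, this proves \eqref{Q}.
\end{proof}

\subsection{Conclusion of the argument}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Let $\mathcal O_R$ be the interior of the set of systems all of whose Mather measures with $|P|\le R$ are hypoelliptic. Smooth systems are dense in $\Ton$, so it is enough to prove the assertion on $C^{2,\alpha}$ approximation.

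Let $\HH$ be smooth. By Proposition \ref{prop:transv}, after adding an arbitrarily small smooth potential, we may assume that $(\HH,P)$ is nondegenerate for all $P$. If $N=1$, then $\HH\in\mathcal O_R$ by Lemma \ref{lem:open} and the proof of Theorem \ref{teo:low}.

Let $N\ge2$. We take $\U$ and $\kappa$ from Lemma \ref{lem:open}, with $\U$ small enough to have the properties listed in Section \ref{sec:sys}. We fix $\eps<\min\{\kappa/N,\,N^{-1/2}\}$. We apply Proposition \ref{prop:wave} successively to the finitely many quadruples $(i,j,\xi,l)$. At each step we take $r$ so small that the new system stays in the interior of the sets $\mathcal Q$ already treated. We obtain a smooth system, as close to $\HH$ as we wish in $C^{2,\alpha}$, which lies in the interior of
\[
\mathcal Q^*=\bigcap\mathcal Q(i,j,\xi,l).
\]

It remains to check that, for a system in $\mathcal Q^*$, every Mather measure with $|P|\le R$ is hypoelliptic. By Proposition \ref{prop:rank}(iv), it suffices to show that every homogeneous one has rank $N$. Choose $(i,j,\xi)$ with $\mu(E(i,j,\xi))\ge\kappa$. Let $Y_1,\dots,Y_N$ be the sets given by the definition of $\mathcal Q(i,j,\xi,l)$ for $l=1,\dots,N$. The set $E(i,j,\xi)\cap Y_1\cap\dots\cap Y_N$ has positive measure, since $N\eps<\kappa$. By homogeneity and \eqref{Q}, there are $w$ and $(x,t)\in Z_w$ such that every $e_l$ is within distance $\eps$ of $T_w(x,t)$. A unit vector $\nn$ orthogonal to this space would satisfy $1=|\nn|^2\le N\eps^2<1$. Hence $T_w(x,t)=\R^N$.
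\end{proof}

\section{Properties of the Aubry set and of the $\beta$ function}\label{sec:app}

Let $\mathcal A(P)\subset\T^N$ be the Aubry set of \eqref{HJ}. It is closed, and there is a subsolution of \eqref{HJ} that is smooth and strict outside it \cite{DZ14}.

The \emph{rotation vector} of a closed measure is $-\sum_i\int v\dd\tmu_i$. By \eqref{min} the function $c$ is convex, and we denote by $\beta$ its convex conjugate. The closed measures $\tmu_i=\pi_i\,\leb^N\otimes\delta_v$ show that $\beta$ is finite everywhere. The rotation vectors of the Mather measures of class $P$ form a compact convex subset of $\partial c(P)$. By Lemma \ref{lem:stab}, this subset contains all limits of gradients of $c$ at points tending to $P$. So it equals $\partial c(P)$.

\begin{theorem}\label{teo:app}
Assume that all Mather measures of class $P$ are hypoelliptic. Then
\begin{itemize}
\item[(i)] $\leb^N(\mathcal A(P))>0$;
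\item[(ii)] $\beta$ is differentiable at every $\omega\in\partial c(P)$ whose components are rationally independent.
\end{itemize}
In particular, for the residual sets of Theorems \ref{teo:low} and \ref{teo:main}, all Aubry sets have positive Lebesgue measure, and $\beta$ is differentiable at every vector with rationally independent components.
\end{theorem}

\begin{proof}
(i) Let $\tmu$ be a Mather measure, and let $\phi^n$ be mollifications of a subsolution that is smooth and strict outside $\mathcal A(P)$. Closedness, Fenchel's inequality and \eqref{min} give
\[
\sum_i\int\big(c-H_i(x,P+D\phi^n_i)-(B\phi^n)_i\big)\dd\mu_i\le0 .
\]
By convexity the integrands are bounded below by constants that tend to $0$. Outside $\mathcal A(P)$ they have positive limits. Hence $\mu$ is concentrated on $\mathcal A(P)$, and it is absolutely continuous.

(ii) Assume by contradiction that $\omega\in\partial c(P')$ for some $P'\ne P$. Let $\tmu$ be a Mather measure of class $P$ with rotation vector $\omega$. Since $c(P')=c(P)+\langle P'-P,\omega\rangle$, it is also a Mather measure of class $P'$. Let $\uu$ and $\uu'$ be solutions for the two classes, and define on $\R^N$
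\[
\theta_i(x)=u_i(x)-u_i'(x)+\langle P-P',x\rangle .
\]
By Proposition \ref{prop:mather}(i)--(ii), $D\theta_i=0$ $\mu$--a.e., for all $i$. Subtracting the two systems, we see that $\mu$--a.e.\ all the components of $B(\uu-\uu')$ equal $c(P)-c(P')$. Multiplication by $\pi$ shows that this constant is zero. So all the $\theta_i$ agree $\mu$--a.e.\ with $\theta:=\theta_1$. Moreover $\theta_i$ is constant along the lifted $\Phi^i$--trajectory of $\mu$--a.e.\ point. It follows that
\[
\theta(F_w(x,t))=\theta(x)\qquad\hbox{for every $w$ and a.e.\ $(x,t)$.}
\]

Let $\Sigma$ be the set of values $s$ with $\leb^N(\{\theta=s\})>0$. It is countable, and invariant under translation by the numbers $\langle P-P',k\rangle$ with $k\in\Z^N$. By \eqref{coarea}, $\theta(F_w(x,t))\in\Sigma$ for a.e.\ $(x,t)\in Z_w$. By homogeneity, $\theta\in\Sigma$ $\mu$--a.e.

The group $\{k\in\Z^N\mid\langle P-P',k\rangle=0\}$ has rank less than $N$. So it is orthogonal to some nonzero $k_0\in\Z^N$. Choosing one point in each orbit, we can therefore define $\psi:\Sigma\to\R$ with
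\[
\psi\big(s+\langle P-P',k\rangle\big)=\psi(s)+\langle k_0,k\rangle\qquad\hbox{for all $s\in\Sigma$ and $k\in\Z^N$.}
\]
The Borel function $g(x)=\langle k_0,x\rangle-\psi(\theta(x))$ is periodic and defined $\mu$--a.e. It satisfies
\[
g(\Phi^i_t(x))=g(x)+\langle k_0,\Phi^i_t(x)-x\rangle\qquad\hbox{for a.e.\ $(x,t)$.}
\]
Let $g_n$ be the truncation of $g$ at the levels $\pm n$. We integrate by parts in $t$ in \eqref{inv} and get
\[
\lambda_i\int g_n\dd\mu_i-\int g_n\dd\nu_i=\int_{\{|g|<n\}}\langle k_0,X_i\rangle\dd\mu_i .
\]
The left hand sides add up to zero. Letting $n\to\infty$ we find $\langle k_0,\omega\rangle=0$, which is a contradiction. Thus $\partial\beta(\omega)=\{P\}$.

The last assertion follows because every $\omega\in\R^N$ belongs to some $\partial c(P)$.
\end{proof}

\appendix
\section{PDE material}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:second}]
Let $\gamma$ be $i$--calibrated and $0<T\le1$. Let $\zeta(s)=z_0+sz_1$ with $|z_0|,|z_1|\le1$. We apply \eqref{dom} to $\gamma+\zeta$ and $\gamma-\zeta$, add the two inequalities, and subtract twice the equality for $\gamma$. The $C^2$ bound on $\ell_i$ gives
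\begin{multline}\label{master}
\Delta_{\zeta(0)}u_i(\gamma(0))\le\e^{-\lambda_iT}\Delta_{\zeta(T)}u_i(\gamma(T))\\
+\sum_j\lambda_{ij}\int_0^T\e^{-\lambda_is}\Delta_{\zeta(s)}u_j(\gamma(s))\dd s+C\big(|z_0|^2+|z_1|^2\big).
\end{multline}
For $h\le1$, let $\mathsf s(h)\ge0$ be the supremum of $\Delta_zu_j(x)$ over all $j$, $x$ and $|z|\le h$. Taking $T=1$ and $\zeta(s)=(1-s)z$ in \eqref{master}, we get
\[
\mathsf s(h)\le\max_i\big(1-\e^{-\lambda_i}\big)\,\mathsf s(h)+2Ch^2 .
\]
Hence $\mathsf s(h)\le C_0h^2$, which is the asserted convexity.

(i) Let $g$ be the convex function $\frac{C_0}2|\cdot|^2-u_j$ minus a supporting affine function at $x$. Then $g\ge0$ and $g(x)=0$, so
\[
g(x\pm he_l)\le\Delta_{he_l}g(x)\le h^2\Theta_j(x,h).
\]
The convex hull of the points $x\pm he_l$ contains the ball of center $x$ and radius $h/\sqrt N$. On that ball $0\le g\le h^2\Theta_j(x,h)$. On the ball of half the radius, the subgradients of $g$ are therefore bounded by $2\sqrt N\,h\,\Theta_j(x,h)$. This gives (i).

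(ii)--(iii) We take $\zeta\equiv he_l$ in \eqref{master} and sum over $l$. Since $\e^{-\lambda_iT}+\lambda_i\int_0^T\e^{-\lambda_is}\dd s=1$, we obtain
\begin{equation}\label{propagation}
\e^{-\lambda_iT}\Theta_i(\gamma(T),h)+\sum_j\lambda_{ij}\int_0^T\e^{-\lambda_is}\Theta_j(\gamma(s),h)\dd s\le\Theta_i(\gamma(0),h)+C .
\end{equation}
If $h\le T$, the choice $\zeta(s)=she_l/T$ in \eqref{master}, together with semiconcavity, gives $\Theta_i(\gamma(T),h)\le CT^{-2}$. If $h>T$, the same bound holds because $u_i$ is Lipschitz, so that $\Theta_i\le C/h$. With \eqref{propagation}, this proves (ii) for $t\le1$. For $t>1$ we apply the bound to the calibrated curve $\gamma(t-1+\cdot)$ with $T=1$. Finally, (iii) follows from (ii) and from \eqref{propagation} applied to $\gamma(t+\cdot)$.
\end{proof}

\end{document}
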